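\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}

\begin{document}
\title{A Smooth Representation Theorem\\ for Tropical Oriented Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Horn represented tropical oriented matroids by piecewise linear tropical pseudohyperplanes. We show that the representation can be made smooth, and locally diffeomorphic to an arrangement of tropical hyperplanes. We also derive the converse from two conditions of point-set topology. Both results allow apices at infinity.
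\end{abstract}

\section{Introduction}

An oriented matroid records the positions that a point can take relative to finitely many real hyperplanes. Not every oriented matroid comes from hyperplanes, but by the theorem of Folkman and Lawrence \cite{FL} the oriented matroids are precisely the combinatorial types of arrangements of pseudohyperplanes. In a theorem of this kind one wants the representing objects to be as regular as possible, and the axioms for an arrangement to be as weak as possible. We address both aims in the tropical setting.

\medskip
Let $\T^{d-1}=\R^d/\R(1,\dots,1)$. The standard tropical hyperplane $H$ is the set of points whose largest coordinate is attained at least twice. It divides $\T^{d-1}$ into $d$ closed \emph{sectors}, one for each coordinate. Given $n$ translates of $H$, the \emph{type} of a point lists the sectors that contain it. Develin and Sturmfels \cite{DS} showed that such arrangements are dual to regular subdivisions of a product of two simplices. Ardila and Develin \cite{AD} axiomatised the sets of types as \emph{tropical oriented matroids}. By their work and that of Oh and Yoo \cite{OY} and Horn \cite{H2,H3}, these correspond to all mixed subdivisions of $n\triangle^{d-1}$. Jiang, Yao, Yu and Zhang \cite{JYYZ} recently extended this correspondence to hyperplanes with arbitrary supports, that is, with apices at infinity.

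Horn's Topological Representation Theorem \cite[Theorem 4.4]{H1} identifies the Poincar\'e duals of mixed subdivisions of $n\triangle^{d-1}$ with arrangements of piecewise linear images of $H$. Her definition of an arrangement requires a regular cell decomposition whose types already satisfy the surrounding and comparability axioms. A second definition, for general position, is based on arrangements of affine pseudohyperplanes \cite{H2}. Our main result replaces the piecewise linear category by the smooth one.

\begin{theorem}[Smooth Representation Theorem, cf.\ Theorem \ref{thm:smooth}]\label{thm:A}
Every tropical oriented matroid with parameters $(n,d)$ is the set of types of a family $\Phi_1(H),\dots,\Phi_n(H)$, where the $\Phi_i$ are $C^\infty$-diffeomorphisms of $\T^{d-1}$ at bounded distance from the identity. The family can be chosen so that near each point it is diffeomorphic to an arrangement of tropical hyperplanes, and globally it is homeomorphic to the Poincar\'e dual of the mixed subdivision.
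\end{theorem}

Rounding the corners of the Poincar\'e dual meets two difficulties. Non-generic incidences are destroyed by perturbation, and a smooth approximation of a homeomorphism need not be injective. We encode the incidences as linear relations, which survive convolution. We then convolve in a connected family of coordinate systems that straightens each pseudohyperplane in turn, and show that all the outcomes are diffeomorphic. In general position one can even take the $\Phi_i$ real analytic (Corollary \ref{cor:analytic}). We do not know whether this is possible in all cases.

For the converse we need neither cells nor any of the matroid axioms. A closed \emph{pseudohalfspace} is a union of sectors of one member of the family, and an open one is the complement of such a union.

\begin{theorem}[Cf.\ Theorem \ref{thm:converse}]\label{thm:B}
Suppose that a family of tropical pseudohyperplanes in $\T^{d-1}$ has finitely many vertices, and that every intersection of pseudohalfspaces belonging to at most $d-1$ of its members is connected. Then its types form a tropical oriented matroid. For $d\ge3$ the number $d-1$ cannot be lowered.
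\end{theorem}

Here a vertex is a point whose type, read as a subgraph of $K_{n,d}$, is connected and spanning. The empty set counts as connected. The full versions of both theorems hold for arbitrary supports.

The link between connectedness and the elimination axiom is due to Horn \cite{H2}; the point of Theorem \ref{thm:B} is that connectedness also yields comparability. Non-regular subdivisions have previously been turned into pseudoholomorphic plane curves by Itenberg and Shustin \cite{IS}, and into piecewise linear pseudosphere arrangements by Celaya, Loho and Yuen \cite{CLY}.

\medskip
Section \ref{sec:toms} contains the definitions. In Section \ref{sec:mixed} we construct the coordinate systems on a mixed subdivision and give a criterion for recognising mixed subdivisions. Section \ref{sec:smooth} proves the smooth representation and Section \ref{sec:arr} the converse.

\section{Tropical Oriented Matroids}\label{sec:toms}

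Let $n\ge1$ and $d\ge2$. Fix a \emph{support} $G=(G_1,\dots,G_n)$, a tuple of non-empty subsets of $[d]$. It is \emph{full} if all $G_i=[d]$. A \emph{type} is a tuple $A$ of non-empty sets $A_i\subseteq G_i$. We also read $A$ as the bipartite graph with \emph{rows} $i\in[n]$, \emph{columns} $j\in[d]$ and edges $(i,j)$ for $j\in A_i$. For $w\in\R^d$ the \emph{refinement} $A|_w$ retains in each $A_i$ the elements on which $w$ is largest. We put
\[
L_A=\operatorname{span}\{e_j-e_k : j,k\in A_i \text{ for some } i\}.
\]
Thus $A|_w$ depends only on the orthogonal projection of $w$ to $L_A$. We identify $\T^{d-1}$ with the Euclidean space $\R^d_0$ of vectors with coordinate sum $0$, or with any parallel hyperplane.

For types $A,B$ let $\Gamma(A,B)$ be the digraph in which the edges of $A$ lead from columns to rows and those of $B$ from rows to columns (cf.\ \cite[Section 12]{Po}). We call $A$ and $B$ \emph{comparable} if every edge on a closed directed walk lies in $A\cap B$. This is a reformulation of the acyclicity of the comparability graph of \cite{AD}.

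\begin{definition}[\cite{AD,OY,JYYZ}]
A \emph{tropical oriented matroid with support $G$} is a set $M$ of types with the following properties.
\begin{itemize}
\item \emph{Boundary:} $G|_w\in M$ whenever $w$ has distinct coordinates.
\item \emph{Comparability:} Any two types in $M$ are comparable.
\item \emph{Elimination:} For $A,B\in M$ and $i\in[n]$ there is $C\in M$ with $C_i=A_i\cup B_i$ and $C_k\in\{A_k,B_k,A_k\cup B_k\}$ for all $k$.
\item \emph{Surrounding:} $M$ is closed under refinement.
\end{itemize}
It is in \emph{general position} if all its types are forests.
\end{definition}

Full support gives the tropical oriented matroids of Ardila and Develin.

The standard tropical hyperplane with support $G_i$ has the sectors $\{p: p_j=\max_{k\in G_i}p_k\}$ for $j\in G_i$.

\begin{definition}
A \emph{tropical pseudohyperplane} is the image of a standard tropical hyperplane, with its labelled sectors, under a homeomorphism of $\T^{d-1}$ at bounded distance from the identity. It is \emph{smooth} if this map can be taken to be a $C^\infty$-diffeomorphism.

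More generally, a \emph{sector system} with constant $c\geq 0$ on a set $X\subseteq\T^{d-1}$ consists of $n$ closed covers $(S_{ij})_{j\in G_i}$ of $X$ such that
\[
p_j\ge\max_{k\in G_i}p_k-c\qquad\text{for all }p\in S_{ij}.
\]
The type $\tau(p)$ of a point is given by $\tau_i(p)=\{j:p\in S_{ij}\}$. The \emph{stratum} of $A$ is the set of points of type $A$.
\end{definition}

Unless stated otherwise, $X=\T^{d-1}$. Every family of tropical pseudohyperplanes is a sector system. So is a family obtained from homeomorphisms of the simplex $\mathbb{TP}^{d-1}$ that preserve each face, as in the compact setting of \cite{H1}: there the $j$-th sector is compact and misses the facet $p_j=-\infty$.

Two strata \emph{touch} if one meets the closure of the other. Since sectors are closed, their types are then nested.

\begin{definition}
A sector system is \emph{locally straight} if every point $p$ has a smooth chart $\theta$, with values in $\T^{d-1}$ and $\theta(p)=0$, on which $\tau(q)=\tau(p)|_{\theta(q)}$.
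\end{definition}

In such a chart one sees the germ at $0$ of the arrangement of tropical hyperplanes whose coefficients are $0$ on $\tau(p)$ and $-1$ on the other edges of $G$.

\section{Mixed Subdivisions}\label{sec:mixed}

Write $\triangle_J=\conv\{e_j:j\in J\}$. For positive weights $\lambda_1,\dots,\lambda_n$ the \emph{cell} of a type $A$ is $C_A^\lambda=\sum_i\lambda_i\triangle_{A_i}$. Put $P^\lambda=C^\lambda_G$. We omit $\lambda$ if all weights are $1$. The face of $C_A^\lambda$ on which $w$ is maximal is $C^\lambda_{A|_w}$. We recall a standard separation property.

\begin{lemma}\label{lem:sep}
Let $A,B$ be comparable. There is $w\in\R^d$, constant on each $A_i\cap B_i$, such that a hyperplane $\ip w\cdot=\mathrm{const}$ weakly separates $C^\lambda_A$ from $C^\lambda_B$ and meets each of them exactly in $C^\lambda_{A\cap B}$. (We allow $w=0$ if $A=B$.) If no $A_i\cap B_i$ is empty, then $A\cap B=A|_w=B|_{-w}$.
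\end{lemma}

\begin{proof}
Choose a function on the nodes of $\Gamma(A,B)$ that is constant on strong components and strictly increases along the remaining arcs. Call its values $u_i$ on rows and $w_j$ on columns. Then $w_j\le u_i$ on $A$ and $w_j\ge u_i$ on $B$, with equality exactly on $A\cap B$. Take the level $\sum_i\lambda_iu_i$.
\end{proof}

So the cells of pairwise comparable types are distinct and meet in common faces, and inclusion of such types is the face relation. A \emph{mixed subdivision} of $P$ is a set of pairwise comparable types that is closed under refinement and whose cells cover $P$. By the Cayley Trick \cite[Theorem 3.1]{HRS}, the weighted cells then subdivide $P^\lambda$ for all positive weights.

\begin{theorem}[\cite{AD,OY,H3} for full support, \cite{JYYZ} in general]\label{thm:known}
The tropical oriented matroids with support $G$ are exactly the mixed subdivisions of $P$.
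\end{theorem}

The \emph{Poincar\'e dual} of a mixed subdivision $M$ is defined on its barycentric subdivision. A point in the open simplex of a chain $A^0\subset\dots\subset A^m$ has type $A^0$. We prolong this to $\T^{d-1}$ by giving each point the type of the nearest point of $P$. For a face $F$ of $P$ and $A\in M$ with $C_A\subseteq F$, the \emph{dual block} $D^*(A,F)$ consists of the points of $F$ whose type contains $A$. It is the cone over the link of $C_A$ in $F$, which is a PL sphere or ball. Hence it is a ball, and its boundary is the union of the other blocks $D^*(A',F')$ with $A'\supseteq A$ and $F'\subseteq F$ (see \cite{RS}). All strata of the Poincar\'e dual are connected.

\subsection{Coordinates on a Mixed Subdivision}\label{sec:coord}

Fix a mixed subdivision $M$. We split each point of a cell into its $n$ summands by least squares. Let $\pi_J(x)$ be the point of $\triangle_J$ nearest to $x\in\R^d$. For $j\in J$ its $j$-th coordinate is $\max(x_j-u,0)$, where $u$ makes the sum equal to $1$. The map $\pi_J$ is piecewise affine with finitely many pieces. Like every projection onto a closed convex set, it satisfies
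\begin{equation}\label{eq:firm}
\ip{x'-x}{\pi_J(x')-\pi_J(x)}\ \ge\ |\pi_J(x')-\pi_J(x)|^2 .
\end{equation}
For $B\in M$ let $Y_B=\{(\pi_{B_1}(x),\dots,\pi_{B_n}(x)):x\in\R^d\}$, and put
\[
Y=\bigcup_{B\in M}Y_B,\qquad \hat Y=\{(y,\nu)\in Y\times\R^d_0:\ \supp y\subseteq G|_\nu\}.
\]
Here $\supp y$ is the set of edges with $y_{ij}>0$. Both sets are finite unions of convex polyhedra.

Set $\eps=1/(2nd)$ and $z=y_1+\dots+y_n$. Our copy of $\T^{d-1}$ will be the hyperplane $E$ with coordinate sum $1+\eps n$. For $\mu\in\triangle_{[n]}$ put $\lambda_i=\mu_i+\eps$ and
\[
p^\mu\colon\hat Y\to E,\qquad p^\mu(y,\nu)=\sum_i\lambda_iy_i+\nu=\sum_i\mu_iy_i+\eps z+\nu .
\]

\begin{lemma}\label{lem:coord}
The map $p^\mu$ is a bijection and takes $Y_B\times\{0\}$ onto $C_B^\lambda$. Its inverse is Lipschitz, uniformly in $\mu$.
\end{lemma}

\begin{proof}
Let $\sigma(y)=\sum\lambda_iy_i$. If $y,y'\in Y_B$ come from $x,x'$, then \eqref{eq:firm} gives
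\begin{equation}\label{eq:mono}
\ip{x'-x}{\sigma(y')-\sigma(y)}\ \ge\ \sum_i\lambda_i|y_i'-y_i|^2 .
\end{equation}
So $\sigma$ is injective on $Y_B$. Given $q\in C_B^\lambda$, minimise $\sum\lambda_i|y_i|^2$ over all $y\in\prod\triangle_{B_i}$ with $\sigma(y)=q$. The constraints are polyhedral, so there is a Lagrange multiplier $x$ such that the minimiser also minimises $\sum\lambda_i(|y_i|^2-2\ip x{y_i})$ on $\prod\triangle_{B_i}$. This says $y_i=\pi_{B_i}(x)$. Hence $\sigma(Y_B)=C_B^\lambda$.

If $A=B|_w$, then $\pi_{A_i}(x)=\pi_{B_i}(x+tw)$ for large $t$, so $Y_A\subseteq Y_B$. By Lemma \ref{lem:sep} the bijections for the cells therefore combine to a bijection $Y\to P^\lambda$. The condition $\supp y\subseteq G|_\nu$ says that $\nu$ is an outer normal vector of $P^\lambda$ at $\sigma(y)$. Every point of $E$ is uniquely the sum of a point of $P^\lambda$ and such a vector, so $p^\mu$ is bijective.

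On each of the finitely many polyhedra forming $\hat Y$, the map $p^\mu$ is affine, injective and continuous in $\mu$. As $\mu$ ranges over a compact set, the inverse is continuous and piecewise affine with uniformly bounded slopes.
\end{proof}

For every edge $(i,j)$ of $G$ define a function on $\hat Y$ by
\[
\hat f_{ij}=y_{ij}+\eps z_j+\nu_j .
\]
The \emph{slack} of $(i,j)$ is $\max_{k\in G_i}\hat f_{ik}-\hat f_{ij}$. The type of $(y,\nu)$ consists of the edges of slack $0$.

\begin{lemma}\label{lem:type}
Every edge of slack less than $1/(2d)$ lies in $\supp y$. If $y\in Y_B$ comes from $x$, then $(y,\nu)$ has type $B|_{x+\eps z}\in M$.
\end{lemma}

\begin{proof}
Fix $i$ and let $\nu^*=\max_{k\in G_i}\nu_k$. For $j\in\supp y_i$ we have $\hat f_{ij}-\nu^*=x_j-u+\eps z_j$, and the largest of these numbers is at least $1/d$. For the other $j\in G_i$ we have $\hat f_{ij}-\nu^*\le\eps n=1/(2d)$. If such a $j$ lies in $B_i$, then also $x_j-u+\eps z_j\le1/(2d)$. Both claims follow.
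\end{proof}

The next lemma provides the two properties that convolution will preserve.

\begin{lemma}\label{lem:mono}
Let $A$ be any type. For each $(y,\nu)\in\hat Y$ with $A\subseteq\supp y$ there is a unique $\xi\in L_A$ with $\hat f_{ij}-\hat f_{ik}=\xi_j-\xi_k$ for all $i$ and all $j,k\in A_i$. If $(y',\nu')$ is a second such point and $v=p^\mu(y',\nu')-p^\mu(y,\nu)$ lies in $L_A$, then
\[
\ip{\xi'-\xi}{v}\ge\tfrac34|v|^2 .
\]
\end{lemma}

\begin{proof}
If $y$ comes from $x$, then $\xi$ is the orthogonal projection of $x+\eps z$ to $L_A$. It is unique because its products with a spanning set of $L_A$ are prescribed.

Let $q=\sigma(y)$ and $q'=\sigma(y')$. The normal vectors $\nu,\nu'$ are orthogonal to $L_A$ and satisfy $\ip{\nu'-\nu}{q'-q}\ge0$. Thus $0=\ip{\nu'-\nu}{v}\ge|\nu'-\nu|^2$, and $v=q'-q$.

Suppose $y\in Y_B$ and $y'\in Y_{B'}$. As $A\subseteq B\cap B'$, the vector $w$ given by Lemma \ref{lem:sep} for $B,B'$ is orthogonal to $v$. Hence $q$ and $q'$ both lie in $C^\lambda_{B\cap B'}$, and by Lemma \ref{lem:coord} we may assume $B=B'$. Put $m=\sum\mu_i(y_i'-y_i)$, so that $\eps(z'-z)=v-m$. By \eqref{eq:mono} and convexity of the square, $\ip{x'-x}v\ge|m|^2$. Therefore
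\[
\ip{\xi'-\xi}v\ \ge\ |m|^2+\ip{v-m}v\ =\ |m-\tfrac12v|^2+\tfrac34|v|^2 .\qedhere
\]
\end{proof}

Define $f^\mu=\hat f\circ(p^\mu)^{-1}\colon E\to\R^G$. This assigns slacks and a type to each point of $E$.

\begin{proposition}\label{prop:dual}
For $\mu=(1/n,\dots,1/n)$ there is a homeomorphism of $\T^{d-1}$ that takes the types defined by $f^\mu$ to those of the Poincar\'e dual of $M$.
\end{proposition}

\begin{proof}
Here $P^\lambda$ is a dilate of $P$, and we identify the two. For $A\in M$ and a face $F$ of $P$, let $D(A,F)$ be the compact set of points of $F$ whose $f^\mu$-type contains $A$. Types lie in $\supp y$, so $D(A,F)$ is empty unless $C_A\subseteq F$. Conversely, the contraction $x\mapsto-\eps\sum_i\pi_{A_i}(x)$ has a fixed point, which by Lemma \ref{lem:type} yields a point of type $A$ in $C_A$.

Let $q\in D(A,F)$ have type $B$. Near $q$, Lemma \ref{lem:mono} gives a continuous map $\xi$ to $L_B$ with $\xi(q)=0$ and $\tau(p)=B|_{\xi(p)}$. By the same lemma $p\mapsto(\xi(p),\,p+L_B)\in L_B\times E/L_B$ is injective, so it is a topological chart. The tangent cone of $F$ at $q$ is invariant under $L_B$, since $B\subseteq\supp y$. In the chart, $D(A,F)$ is thus the product of two convex cones: the normal cone of $C_B$ at $C_A$, and the tangent cone of $F$ modulo $L_B$. It follows that $D(A,F)$ is a manifold of dimension $\dim F-\dim L_A$ whose boundary is the union of the other $D(A',F')$ with $A'\supseteq A$ and $F'\subseteq F$.

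Now apply Lemma \ref{lem:mono} to $A$. Its map $\xi$ vanishes on $D(A,F)$. So $D(A,F)$ projects injectively to $\aff F/L_A$, a Euclidean space of the same dimension.

We construct compatible homeomorphisms $D(A,F)\to D^*(A,F)$ by induction on the dimension. By induction the map is defined on the boundary, which is therefore a sphere. A compact $m$-manifold in $\R^m$ whose boundary is a sphere is a ball. This is clear for $m\le1$, and otherwise follows from the collar theorem and the generalised Schoenflies theorem \cite{Br}. So the map extends by coning.

The resulting homeomorphism $h$ of $P$ preserves faces and takes types to types. Since types do not depend on $\nu$, the map $q+\nu\mapsto h(q)+\nu$ is as required.
\end{proof}

\subsection{Recognising Mixed Subdivisions}

The following argument is modelled on the usual proof of the Knaster--Kuratowski--Mazurkiewicz lemma from Brouwer's theorem.

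\begin{lemma}\label{lem:cover}
Let $M$ be a set of pairwise comparable types and $c\ge0$. There is a closed ball $\Omega$ about $0\in\R^d_0$ with the following property. If a sector system on $\Omega$ with constant $c$ has all its types in $M$, then $M$ is a mixed subdivision, every type in $M$ occurs, and the strata of nested types touch.
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the complex of all faces of the cells $C_A$, $A\in M$, and let $b_A$ be the barycentre of $C_A$. If $\mathcal K$ does not cover $P$, let $Z$ consist of one uncovered relative interior point of $P$. Otherwise let $Z$ consist of the centres of the maximal simplices in the barycentric subdivision of $\mathcal K$. Put $h(p)=\max_{q\in P}\ip qp=\sum_i\max_{j\in G_i}p_j$. As $Z$ is a finite subset of the relative interior of $P$, we can choose $\Omega$ so large that
\[
h(p)-\ip qp>n(c+2)\qquad\text{for all }q\in Z\text{ and }p\in L_G\cap\partial\Omega .
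\]

For each occurring type $A$, let $O_A\subseteq\Omega$ be the set of points whose distance to the stratum of $A$ is less than $1$ and less than their distance to every stratum that does not touch it. This is an open neighbourhood of the stratum, and two of these sets meet only if their strata touch. Take a partition of unity $(\varphi_A)$ subordinate to them and put $g=\sum\varphi_Ab_A$. The types with $\varphi_A(p)>0$ form a chain, and $g(p)$ lies in the open simplex of that chain.

We have $\ip{g(p)}p\ge h(p)-n(c+2)$. So for $q\in Z$ the map $g-q\colon L_G\cap\Omega\to L_G$ points outwards on the boundary, and it has a zero by Brouwer's theorem. Hence $\mathcal K$ covers $P$, and every maximal chain of cells consists of occurring types whose strata touch pairwise.
\end{proof}

\begin{corollary}\label{cor:far}
In a sector system, suppose that the subfamily indexed by $I\subseteq[n]$ has pairwise comparable types. Let $(A_i)_{i\in I}$ be one of them, and let $w$ satisfy $A_i\subseteq(G|_w)_i$ for $i\in I$. Then some point $p$ has $\tau(p)\subseteq G|_w$ and $\tau_i(p)=A_i$ for all $i\in I$.
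\end{corollary}

\begin{proof}
For any ball $\Omega$ and large $t$, all types on $tw+\Omega$ lie in $G|_w$. Translating back gives a sector system on $\Omega$ with support $G|_w$ and the same constant. This settles the case $I=\emptyset$. Otherwise apply Lemma \ref{lem:cover} to its rows in $I$, taking for $M$ all types of the subfamily that lie in $G|_w$.
\end{proof}

\section{The Smooth Representation Theorem}\label{sec:smooth}

A continuous map $f\colon E\to\R^G$ defines slacks and types $\tau_f(p)$ in the same way as $\hat f$. We use the maximum norm on $\R^G$.

\begin{definition}
The map $f$ is \emph{$\rho$-monotone} if the following holds whenever all edges of a type $A$ have slack at most $\rho$ at a point $a$. On the closed ball $U$ of radius $\rho$ about $a$ there is a map $\xi\colon U\to L_A$ such that
\begin{itemize}
\item[(M1)] $f_{ij}-f_{ik}=\xi_j-\xi_k$ for all $i$ and all $j,k\in A_i$;
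\item[(M2)] $\ip{\xi(p+v)-\xi(p)}v\ge\frac34|v|^2$ whenever $v\in L_A$ and $p,p+v\in U$.
\end{itemize}
\end{definition}

By (M1), $\xi(p)$ is obtained from $f(p)$ by a linear map that depends only on $A$. By (M2) the map
\[
\Theta\colon U\to L_A\times E/L_A,\qquad \Theta(p)=(\xi(p),\,p+L_A),
\]
is injective, and its differential is invertible if $f$ is smooth. Any positive constant in (M2) suffices for this. Taking $A=\tau_f(a)$ and identifying $E/L_A$ with the orthogonal complement of $L_A$, we see that \emph{the types of a smooth $\rho$-monotone map are locally straight}.

\begin{lemma}[Stability]\label{lem:stable}
For all $\kappa\ge1$ and $\rho>0$ there is $\eta>0$ with the following property. If $f,f'$ are $\kappa$-Lipschitz and $\rho$-monotone and $\sup|f-f'|\le\eta$, then $\tau_{f'}\circ h=\tau_f$ for a homeomorphism $h$ of $E$ at bounded distance from the identity. If $f$ and $f'$ are smooth, then $h$ can be taken to be a diffeomorphism.
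\end{lemma}

\begin{proof}
Let $r=\rho/(8\kappa)$. Choose a lattice $\Lambda$ in $E$ and a periodic smooth partition of unity $(\chi_a)_{a\in\Lambda}$ with $\chi_a$ supported within distance $r/2$ of $a$. Split $\Lambda$ into cosets $\Lambda_1,\dots,\Lambda_N$ of a sublattice with minimal distance greater than $2r$. Let $\chi^m$ be the sum of the $\chi_a$ over $\Lambda_1\cup\dots\cup\Lambda_m$. These functions are Lipschitz and do not depend on $\eta$. Put
\[
f^m=f+\chi^m(f'-f),\qquad\text{so that } f^0=f \text{ and } f^N=f'.
\]
It suffices to pass from $f^{m-1}$ to $f^m$. The closed balls of radius $r$ about the points of $\Lambda_m$ are disjoint, and the two maps agree outside the concentric balls of radius $r/2$. So we may work in one such ball $U$, with centre $a$.

Assume $\eta<\rho/8$, and let $A$ consist of the edges with $f$-slack at most $\rho/2$ at $a$. Their $f'$-slack at $a$ is at most $\rho$. Thus $f$ and $f'$ provide maps $\xi,\xi'\colon U\to L_A$, and $|\xi-\xi'|=O(\eta)$ with a constant depending only on $G$. For each $l$, the map $f^l$ satisfies (M1) with $\xi^l=\xi+\chi^l(\xi'-\xi)$. The increment $\xi^l(p+v)-\xi^l(p)$ is a convex combination of the increments of $\xi$ and $\xi'$, plus the term
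\[
\bigl(\chi^l(p+v)-\chi^l(p)\bigr)\,(\xi'-\xi)(p+v)=O(\eta|v|).
\]
So for small $\eta$, independent of $a$, $f$ and $f'$, each $\xi^l$ satisfies (M2) with $\frac12$ in place of $\frac34$. Edges outside $A$ have $f^l$-slack greater than $\rho/2-2\kappa r-2\eta>0$ on $U$. Hence $\tau_{f^l}=A|_{\xi^l}$ on $U$.

The embeddings $\Theta^{m-1},\Theta^m$ of $U$ defined by $\xi^{m-1},\xi^m$ agree near $\partial U$. They therefore have the same image, namely the image of $\partial U$ together with the bounded component of its complement. So $h=(\Theta^m)^{-1}\circ\Theta^{m-1}$ is a homeomorphism of $U$ that is the identity near $\partial U$, and it is a diffeomorphism in the smooth case. From $\xi^m\circ h=\xi^{m-1}$ we get $\tau_{f^m}\circ h=\tau_{f^{m-1}}$. The composite of all $N$ steps moves each point by at most $2rN$.
\end{proof}

\begin{theorem}[Smooth Representation Theorem]\label{thm:smooth}
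Every tropical oriented matroid $M$ with support $G$ is the set of types of a locally straight family of smooth tropical pseudohyperplanes. A homeomorphism of $\T^{d-1}$ takes this family to the Poincar\'e dual of $M$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:known}, $M$ is a mixed subdivision, so the maps $f^\mu$ of Section \ref{sec:coord} are defined. By Lemma \ref{lem:coord} they have a common Lipschitz constant $\kappa\ge1$. Since $|p^\mu-p^{\mu'}|\le\|\mu-\mu'\|_1$ on $\hat Y$, we have
\begin{equation}\label{eq:cont}
\sup|f^\mu-f^{\mu'}|\le\kappa\,\|\mu-\mu'\|_1 .
\end{equation}
Choose $\rho>0$ with $2\rho(1+2\kappa)<1/(2d)$. An edge of slack at most $2\rho$ at $a$ has slack less than $1/(2d)$ within distance $2\rho$ of $a$. By Lemmas \ref{lem:type} and \ref{lem:mono}, every $f^\mu$ is therefore $2\rho$-monotone, and in particular $\rho$-monotone. Let $\eta$ be given by Lemma \ref{lem:stable} for $\kappa$ and $\rho$.

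Fix a smooth, even probability density on $\R^d_0$, supported within distance $\delta$ of $0$, where $\kappa\delta\le\min(\eta,\rho/2)$. Let $\bar f^\mu$ be the convolution of $f^\mu$ with it. Then $\bar f^\mu$ is smooth, $\kappa$-Lipschitz and within $\kappa\delta$ of $f^\mu$, and \eqref{eq:cont} holds for the convolutions too.

Moreover, $\bar f^\mu$ is $\rho$-monotone. Indeed, if $A$ has $\bar f^\mu$-slack at most $\rho$ at $a$, then it has $f^\mu$-slack at most $2\rho$ there. So (M1) and (M2) hold for $f^\mu$ on the ball of radius $2\rho$. They then hold on the ball of radius $\rho$ for every average of translates of $f^\mu$ by at most $\delta$.

Consider the family defined by $\bar f^{\mu_0}$, where $\mu_0=(1/n,\dots,1/n)$. It is locally straight. By Lemma \ref{lem:stable} it is homeomorphic to the family defined by $f^{\mu_0}$, and so by Proposition \ref{prop:dual} to the Poincar\'e dual. In particular its set of types is $M$.

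It remains to straighten the $i$-th member. Move from $\mu_0$ to the vertex $e_i$ of $\triangle_{[n]}$ in finitely many steps of $\ell_1$-length at most $\eta/\kappa$. Applying Lemma \ref{lem:stable} at each step, we obtain a diffeomorphism at bounded distance from the identity that takes our family to the one defined by $\bar f^{e_i}$. Now $p^{e_i}=y_i+\eps z+\nu$, so $f^{e_i}_{ij}(p)=p_j$ for all $j\in G_i$. Convolution with an even density fixes affine functions. Hence the $i$-th member of the family defined by $\bar f^{e_i}$ is the standard tropical hyperplane.
\end{proof}

\begin{corollary}\label{cor:analytic}
If $M$ is in general position, then it is the set of types of a locally straight family of tropical pseudohyperplanes defined by real analytic diffeomorphisms.
\end{corollary}

\begin{proof}
Let $\Psi_i$ be the diffeomorphism straightening the $i$-th member in Theorem \ref{thm:smooth}. For $A\in M$ let $L_{A,i}$ be the direction space of $\triangle_{A_i}$. Let $\Xi_A$ be the map to $\bigoplus_iL_{A,i}$ whose $i$-th component is the orthogonal projection of $\Psi_i$. At a point of type $A$, the kernel of the differential of this component is the tangent space of $\{\tau_i=A_i\}$, which a straightening chart takes to $L_{A,i}^\perp$. Since $A$ is a forest, the $L_{A,i}$ are independent. So $\Xi_A$ is a submersion at that point.

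Hence $\T^{d-1}$ has a locally finite cover by compact sets on each of which, for some $A\in M$, all types lie in $A$ and $\Xi_A$ is a submersion. These conditions are open in the strong $C^1$ topology, and so is being a diffeomorphism at bounded distance from the identity. Analytic maps are dense in this topology \cite[Chapter 2]{Hi}, so we may take the $\Psi_i$ analytic. The submersions show that the new family is locally straight. Every type contained in a forest is a refinement of it, so all new types lie in $M$. By Lemma \ref{lem:cover} they exhaust $M$.
\end{proof}

\section{Arrangements of Tropical Pseudohyperplanes}\label{sec:arr}

The \emph{pseudohalfspaces} of the $i$-th member of a sector system are the closed sets $\{\tau_i\cap J\ne\emptyset\}$ and the open sets $\{\tau_i\subseteq J\}$, for $J\subseteq[d]$. A \emph{vertex type} is a type $A$ with $L_A=L_G$. For a subfamily this refers to the support of that subfamily.

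\begin{definition}
A sector system is an \emph{arrangement} if
\begin{itemize}
\item[(A1)] every intersection of pseudohalfspaces is connected, and
\item[(A2)] in every subfamily, the strata of the vertex types are closed.
\end{itemize}
\end{definition}

For full support, (A2) holds as soon as only finitely many points have a vertex type, because a vertex of a non-empty subfamily is a vertex of the whole family. If all types are forests, then vertex types are maximal under inclusion, and (A2) is automatic.

\begin{theorem}\label{thm:converse}
Consider a sector system with support $G$.
\begin{enumerate}
\item If it satisfies (A2), and every subfamily with at most $d-1$ members satisfies (A1), then its types form a tropical oriented matroid.
\item It is an arrangement if and only if its types form a tropical oriented matroid and all its strata are connected.
\end{enumerate}
\end{theorem}

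In particular the families of Theorem \ref{thm:smooth} are arrangements, and every arrangement has the same types as a smooth, locally straight one.

\subsection{Deriving Comparability}

In this subsection we assume the hypotheses of Theorem \ref{thm:converse}(1) and suppose that two types are not comparable. We pass to a minimal subfamily with this defect and keep the names $n$ and $G$ for it. By minimality:
\begin{itemize}
\item[$(*)$] For any occurring types $A,B$, a closed directed walk in $\Gamma(A,B)$ that misses some row uses only edges of $A\cap B$.
\end{itemize}
So an offending simple cycle passes through all rows, and $2\le n\le d$. After relabelling, and exchanging the two types if necessary, we obtain occurring types $A,B$ with
\[
t\in A_t\quad\text{and}\quad t+1\in B_t\quad\text{for all }t\in[n],\qquad 1\notin A_n .
\]
Here indices in $[n]$ are read cyclically. We call any such $(A,B)$ a \emph{bad pair}.

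\begin{lemma}\label{lem:chord}
A bad pair satisfies $(A_t\cup B_t)\cap[n]=\{t,t+1\}$ for all $t$.
\end{lemma}

\begin{proof}
Any further element $j$ gives a chord $(t,j)$ of the cycle. The ends of the chord divide the cycle into two directed paths, which miss row $j$ and row $t+1$ respectively. The chord closes one of them to a directed cycle. By $(*)$ this path and the chord lie in $A\cap B$. Then the chord closes the other path as well, so the whole cycle lies in $A\cap B$. This contradicts $1\notin A_n$.
\end{proof}

We modify types by moving towards infinity. The first move is a topological version of elimination against a boundary type, as used in \cite[Section 4]{AD}.

\begin{lemma}\label{lem:move}
Let $A$ be an occurring type and $j\in[d]$.
\begin{enumerate}
\item \emph{(Raising $j$.)} Suppose that $n<d$ and that $j\in G_i\setminus A_i$ for some $i$. Then a type $A'$ occurs with $j\in A_i'\subseteq A_i$ whenever $j\in A_i$, and with $A_i'\in\{A_i,A_i\cup\{j\}\}$ in the other rows. At least one row gains $j$.
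\item \emph{(Lowering $j$.)} Suppose that $A_s=\{j\}\ne G_s$ and that $A_i\ne\{j\}$ for $i\ne s$. Then a type $A'$ occurs with $A_s'\supsetneq\{j\}$ and $A_i\setminus\{j\}\subseteq A_i'\subseteq A_i$ for $i\neq s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $V$ be defined by $\tau_i\subseteq A_i\cup\{j\}$ and $\tau_i\cap\{a,j\}\ne\emptyset$ for all $i$ and all $a\in A_i$. It is connected by (A1). On $V$ each row either equals $A_i$ or contains $j$. Let $V_0\subseteq V$ be the non-empty, relatively open subset on which no row has gained $j$. Corollary \ref{cor:far}, with $w=e_j$ and $I=\{i:j\notin G_i\}$, gives a point of $V\setminus V_0$. So some point of $V\setminus V_0$ lies in the closure of $V_0$. Its type is as required.

(2) Let $V$ be defined by $A_i\setminus\{j\}\subseteq\tau_i\subseteq A_i$ for $i\ne s$. This involves $n-1\le d-1$ members, so $V$ is connected. By Lemma \ref{lem:cover} the subfamily without $s$ satisfies the surrounding axiom, so $(A_i\setminus\{j\})_{i\ne s}$ is one of its types. Corollary \ref{cor:far} with $w=-e_j$ gives a point of $V$ with $j\notin\tau_s$. Hence the non-empty, relatively open set $V\cap\{\tau_s=\{j\}\}$ has a boundary point in $V$. Its type is as required.
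\end{proof}

\begin{lemma}\label{lem:tight}
There is a bad pair with $\{t,t+1\}\subseteq A_t\cap B_t$ for all $t<n$.
\end{lemma}

\begin{proof}
Suppose first that $n<d$. For $t=1,\dots,n-1$ in this order, raise $t+1$ in $A$ if $t+1\notin A_t$. By Lemma \ref{lem:chord} only row $t+1$ contains this column, so only that row can shrink, and it keeps $t+1$. Column $1$ is never added. So the pair stays bad, and by Lemma \ref{lem:chord} the row that gains $t+1$ is row $t$. The rows treated earlier lose nothing.

Next, for $t=n-1,\dots,1$, raise $t$ in $B$ if $t\notin B_t$. Now only row $t-1$ (row $n$ if $t=1$) can shrink, and it keeps $t$. Again the pair stays bad, row $t$ gains $t$, and the rows treated earlier lose nothing.

Suppose now that $n=d$, so that $A_t,B_t\subseteq\{t,t+1\}$ for every bad pair. For $t=n-1,\dots,1$, lower $t$ in $A$ if $A_t=\{t\}$. Each row $i$ keeps $i$ and row $n$ gains nothing, so the pair stays bad. Row $t$ becomes $\{t,t+1\}$. The rows treated earlier do not contain $t$ and are unchanged. In the same way, for $t=1,\dots,n-1$, lower $t+1$ in $B$ if $B_t=\{t+1\}$.
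\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
(1) By Lemma \ref{lem:cover} and Theorem \ref{thm:known} it suffices to derive a contradiction in the situation above. By (A2) the type is constant on any connected set on which all types are vertex types. We will find such a set with two different types.

Take $(A,B)$ from Lemma \ref{lem:tight}. If $n=d$, the set defined by $\tau_t\supseteq\{t,t+1\}$ for $t<n$ will do, as it involves only $d-1$ members.

Let $n<d$ and $J=\bigcup G_i$. Consider all triples of occurring types $A,B$ and a set $K\subseteq J$ such that
\begin{itemize}
\item[(a)] $A\cap B$ induces a connected graph on the rows $1,\dots,n-1$ and the columns in $K$;
\item[(b)] $A_n\cap K$ and $B_n\cap K$ are non-empty and different.
\end{itemize}
Lemma \ref{lem:tight} provides one with $K=[n]$. Choose one with $K$ as large as possible. Raising a column that is absent from a type only adds edges at that column. So we may assume that every column in $J$ appears in both $A$ and $B$.

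We claim that $J\setminus K\subseteq A_n\cap B_n$. Otherwise, by the symmetry of (a) and (b), there is $j\in J\setminus K$ with $j\notin B_n$. Then $j\in B_t$ for some $t<n$. If $j$ appears in $A$ only in row $n$, raise $j$ in $A$. This preserves (a) and leaves $j\in A_n\setminus B_n$. In either case we now have $j\in A_s$ for some $s<n$, and (b) holds for $K\cup\{j\}$. Walk from column $j$ to row $s$, through the graph in (a) to row $t$, and back to $j$. This closed directed walk misses row $n$, so $j\in B_s$ by $(*)$. Thus (a) also holds for $K\cup\{j\}$, contrary to maximality.

Let $V$ be defined by $\tau_i\supseteq A_i\cap B_i$ for $i<n$, and by $\tau_n\cap\{a,b\}\ne\emptyset$ for all $a\in A_n$ and $b\in B_n$. It is connected by (A1). On $V$ the set $\tau_n$ contains $A_n$ or $B_n$, so it meets $K$ and contains $J\setminus K$. Hence every type on $V$ connects all columns in $J$ and is a vertex type. But $V$ contains points of the different types $A$ and $B$.

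\smallskip
(2) Strata are intersections of pseudohalfspaces, so one implication follows from (1). Conversely, suppose that the types form a tropical oriented matroid and that the strata are connected. In each subfamily the types are pairwise comparable. By Lemma \ref{lem:sep} its vertex types are then maximal under inclusion, which gives (A2).

For (A1) we follow Horn \cite{H2}. Let $A,B$ occur in an intersection $V$ of pseudohalfspaces. Then $V$ contains the stratum of every type $C$ with $C_i\in\{A_i,B_i,A_i\cup B_i\}$ for all $i$. We show that the strata of $A$ and $B$ lie in the same component of $V$, by induction on the number of rows in which $A_i$ and $B_i$ are not nested. If there is none, then $A\cap B$ occurs in $V$ by Lemma \ref{lem:sep} and surrounding, and its stratum touches the other two by Lemma \ref{lem:cover}. Otherwise eliminate at such a row to obtain $C$, and apply the induction hypothesis to $A,C$ and to $C,B$.
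\end{proof}

\subsection{Sharpness}

\begin{example}[The number $d-1$ is optimal]
Let $d\ge3$ and $n=d-1$. Take the tropical hyperplanes $\max_j(a_{tj}+p_j)$, $t\in[n]$, where $a_{tj}=0$ for $j\in\{t,t+1\}$ (cyclically in $[n]$) and $a_{tj}=-1$ for the other $j\in[d]$. Near $0$, row $t$ is determined by the sign of $\ell_t=p_t-p_{t+1}$. The functions $\ell_1,\dots,\ell_{n-1},p_d-p_1$ are coordinates, and $\ell_n=-\sum_{t<n}\ell_t$. Let $\beta$ be a smooth bump function supported near $0$, with $\beta(0)>0$ and small derivatives. Deform the last hyperplane by replacing $\ell_n$ with $\ell_n+\beta$.

For each $s<n$, the diffeomorphism that replaces the coordinate $\ell_s$ by $\ell_s-\beta$ straightens all members other than the $s$-th. So every proper subfamily is diffeomorphic to a straight one. It therefore satisfies (A1), because tropical halfspaces contain the tropical segment between any two of their points. The finitely many vertices are unaffected, since column $d$ does not appear near $0$.

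However, the origin now has the type $A$ with $A_t=\{t,t+1\}$ for $t<n$ and $A_n=\{n\}$. The point $-e_d$ has the type $B$ with $B_t=\{t,t+1\}$ for all $t$. These two types are not comparable.
\end{example}

\begin{example}[(A2) cannot be omitted]
In $\R^2$ let sectors $1$ and $2$ of $H_1$ be the lower left and lower right quadrants, and let sector $3$ be the upper half-plane. Let $H_2=H_1+(1,0)$. A homeomorphism to $\T^2$ that is linear on each quadrant and takes $H_1$ to the standard tropical line makes both into tropical pseudolines.

Each pseudohalfspace is either a product of intervals, or is closed upwards and has intervals as horizontal slices. So together with any two points it contains the path that rises vertically from the lower one and then runs horizontally to the other. Hence (A1) holds. But the point $(\frac12,0)$ has type $(\{2,3\},\{1,3\})$, whose refinement $(\{3\},\{1\})$ does not occur.
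\end{example}

\end{document}
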